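\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\poly}{poly}

\title{Semialgebraic sets with no regular cylindrical decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After a generic linear change of coordinates, a compact semialgebraic set has a cylindrical decomposition that is a regular cell complex. It has been an open question whether the change of coordinates can always be avoided. We show that it cannot. There is a compact semialgebraic set $V$ such that every cylindrical decomposition compatible with $V$, semialgebraic or even globally subanalytic, has a cell that is not locally connected at some point of its frontier. In particular, decompositions into monotone cells in the sense of Basu, Gabrielov and Vorobjov need not exist.

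The proof shows that local connectedness forces a decomposition to be compatible with the derivatives of its own sections. This produces a line field whose existence contradicts the oscillation of the equation $y''+y=1/t$. We also show that the other requirement on a cell complex, the frontier condition, can be met in the given coordinates, with polynomial bounds in the setting of sharp o-minimality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
We write $I=[-1,1]$, $\partial X=\overline X\setminus X$, and $\nu(u)=u/\sqrt{1+u^2}$. For $j\ge0$ let
\[
Q_j=[0,1]\times I\times I^j,\qquad\text{with coordinates }(x,y,z_1,\dots,z_j).
\]
A function has \emph{constant sign} if it is everywhere positive, everywhere negative, or identically zero. Monotonicity is meant in the weak sense, and the empty set counts as connected.

Cells and cellular decompositions are as in \cite[Chapter 3]{vdD}. Thus decompositions are finite, and cylindrical with respect to the given ordered coordinates. The cells lying over a cell of the preceding level are graphs of continuous functions, called \emph{sections}, and the \emph{bands} between them.

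Outside Theorem~\ref{thm:frontier} and its proof, \emph{definable} means globally subanalytic. A reader interested only in semialgebraic decompositions may read it as semialgebraic. We use the following standard facts; see \cite{vdD,vdDM} for the first two and \cite{Paw} for the third.
\begin{enumerate}[(F1)]
\item Definable sets form an o-minimal structure with analytic cell decomposition. In particular $\dim\partial X<\dim X$ for nonempty $X$.
\item A one-sided germ of a definable function of one variable, at a point or at infinity, is given by a convergent Puiseux series. Hence, as $t\to\infty$, a nonzero germ satisfies $f'/f\to0$, and a bounded germ satisfies $f',f''\to0$.
\item Let $c<\tilde c$ be definable functions on an interval, and let $f$ be a bounded definable function on $\{c(x)<y<\tilde c(x)\}$. There is an integer $q\ge1$ such that, for all but finitely many $x_1$, the function $f(x,c(x)+\omega^q)$, $\omega>0$, extends analytically to a neighborhood of $(x_1,0)$. The same holds at the upper boundary.
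\end{enumerate}

\subsection{About this paper}
A cellular decomposition cuts a set into open balls, but gives no control over how these balls are attached to each other. The closure of a cell may fail to be a union of cells, and it may fail to be a closed ball. For example, the graph of $|y|/x$ over $\{|y|<x<1\}$ is a cell with two separate branches at the point $(0,0,\tfrac12)$.

A decomposition satisfies the \emph{frontier condition} if the closure of each cell is a union of cells. A cell $C$ is \emph{regular} if the pair $(\overline C,C)$ is homeomorphic to a closed ball together with its interior. When both conditions hold, the cells of a compact set form a regular cell complex. This can be arranged after a generic linear change of coordinates; see \cite{SS} and \cite{DLS}. Such a change is not allowed when the coordinates carry meaning, for instance when one studies the graph of a map or the fibers of a family. This leads to the following question, which is stated in Basu's survey \cite[Section 2.1.2]{Basu}.

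\begin{que}\label{que:main}
Does every compact semialgebraic set $V\subset\R^n$ admit a compatible semialgebraic cellular decomposition, in the given coordinates, whose cells in $V$ form a regular cell complex?
\end{que}

Lazard \cite{Laz} studied decompositions of $\R^3$ from this point of view. Basu, Gabrielov and Vorobjov introduced \emph{monotone cells} and proved that they are regular \cite{BGV1,BGV2}. In \cite{BGV3} they constructed decompositions into monotone cells, with the frontier condition, for sets of dimension at most two and for subsets of $\R^3$. Davenport, Locatelli and Sankaran \cite{DLS} gave sufficient conditions for a decomposition to be regular, and individual decompositions with unexpectedly bad cells were constructed in \cite{MMZ}. Baker \cite{Baker} showed that the frontier condition alone can always be achieved in the given coordinates. To our knowledge, Question~\ref{que:main} has remained open in general. We answer it in the negative.

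\subsection{Main results}
The obstruction concerns a property much weaker than regularity, which appears in \cite{Laz,DLS}.

\begin{defi}
A cell $C$ is \emph{locally boundary connected} if every point of $\partial C$ has arbitrarily small neighborhoods $W$ such that $W\cap C$ is connected.
\end{defi}

Every regular cell is locally boundary connected.

\begin{thm}\label{thm:main}
There are an integer $n$ and a compact semialgebraic set $V\subset\R^n$ with the following property. Every definable cellular decomposition of $\R^n$ compatible with $V$ has a cell $C\subset V$ that is not locally boundary connected.
\end{thm}

No frontier condition is assumed, and no restriction is placed on the number or the degrees of the cells.

\begin{cor}\label{cor:main}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item Question~\ref{que:main} has a negative answer in $\R^n$.
\item Some compact semialgebraic subset of $\R^n$ is not a union of monotone cells of any definable cellular decomposition.
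\item Given finitely many linear coordinate systems on $\R^n$, there is one compact semialgebraic set for which the conclusion of Theorem~\ref{thm:main} holds in all of them. In particular, allowing permutations of the coordinates does not help.
\end{enumerate}
\end{cor}

The other half of Question~\ref{que:main} behaves quite differently. Binyamini, Novikov and Zak \cite{BNZ} consider o-minimal structures whose sets are filtered by a \emph{format} $\cF$ and a \emph{degree} $D$. They prove that every presharp filtration reduces to a sharply o-minimal one with \emph{sharp cellular decomposition}. This means that any $k$ sets of format $\cF$ and degree $D$ admit a compatible decomposition into $\poly_\cF(D,k)$ cells of format $O_\cF(1)$ and degree $\poly_\cF(D)$. We add the frontier condition to their theorem.

\begin{thm}\label{thm:frontier}
Fix a sharply o-minimal structure with sharp cellular decomposition, and let $X_1,\dots,X_k\subset\R^n$ have format $\cF$ and degree $D$. There is a compatible cellular decomposition, in the given coordinates, that satisfies the frontier condition and has $\poly_\cF(D,k)$ cells, each of format $O_\cF(1)$ and degree $\poly_\cF(D,k)$.
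\end{thm}

\begin{rem}
Semialgebraic sets and restricted sub-Pfaffian sets are globally subanalytic. By Theorem~\ref{thm:main}, in these two structures the cells in Theorem~\ref{thm:frontier} cannot also be made regular, whatever bounds one allows.
\end{rem}

\subsection{Degenerations and tests}
We now state the three propositions that make up the proof of Theorem~\ref{thm:main}.

\begin{defi}[Degenerations]
A \emph{degeneration of depth $d$} is a definable cellular decomposition of $(0,s_0)\times Q_d$, for some $s_0>0$, all of whose cells project onto $(0,s_0)$. For $j\le d$, the projections of its cells to $(0,s_0)\times Q_j$ are its \emph{cells of depth $j$}. The \emph{limit} of such a cell $C$ is
\[
C^0=\{p\in Q_j:(0,p)\in\overline C\}.
\]
It is a nonempty compact definable set, and $\dim C^0<\dim C$.
\end{defi}

\begin{defi}[Tests]
A \emph{test of depth $j$} is a continuous semialgebraic map $F:Q_j\to\R^l$. A degeneration \emph{passes} $F$ if its depth is at least $j$ and, for every cell $C$ of depth $j$, all fibers of $F|_{C^0}$ are connected.
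\end{defi}

\begin{prop}\label{prop:reduction}
For every finite set of tests there is a compact semialgebraic set $V$ with the following property. If $V$ admits a compatible definable cellular decomposition whose cells in $V$ are locally boundary connected, then some degeneration passes all the tests.
\end{prop}

It therefore suffices to find finitely many tests that no degeneration passes. We first show that suitable tests force a certain differential structure.

\begin{defi}[Guides]
Let $\cG$ be a finite set of polynomials in $t$, $y$ and the partial derivatives of order at most $r$ of an unknown function of $(t,y)$. Let $a<b$ be definable analytic functions $(t_0,\infty)\to I$, and let $B=\{t>t_0,\ a(t)<y<b(t)\}$. A \emph{$\cG$-guide} between $a$ and $b$ is a definable $C^r$ function $h:B\to I$ such that
\begin{enumerate}
\item $h(t,y)\to a'(t)$ as $y\downarrow a(t)$, for every $t>t_0$;
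\item every member of $\cG$, evaluated at $h$, has constant sign on $B$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:guides}
For every $\cG$ there is a finite set of tests with the following property. If some degeneration passes them, then there are definable analytic functions
\[
-1=a_0\le a_1\le\dots\le a_N=1
\]
on some interval $(t_0,\infty)$ such that, for each $k$, either $a_k\equiv a_{k+1}$, or $a_k<a_{k+1}$ and there is a $\cG$-guide between them.
\end{prop}

For a function $y(t)$ put
\[
Ly=y''+y-\frac1t.
\]

\begin{prop}\label{prop:obstruction}
There is a set $\cG$, with $r=4$, such that no $\cG$-guide exists between functions $a<b$ satisfying $La<0<Lb$.
\end{prop}

The equation $Ly=0$ has no definable solution near infinity. So $La_k$ must change sign strictly between two consecutive functions $a_k$, and the last two propositions conflict.

\subsection{Related methods}
Our argument has a loose parallel in the treatment of cellular decomposition in \cite{BNZ}, which builds on \cite{BV}. The number of sections over a cell is unbounded, so formulas of bounded format cannot be expected to name them one at a time. In \cite[Section 1.7]{BNZ} they are reached instead as connected components. Moreover, one decomposition compatible with the leaves of a \emph{structure tree} is automatically compatible with the sets at all of its vertices \cite[Section 5.2]{BNZ}.

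In \cite{BNZ} these two ideas yield upper bounds. Here the aim is to constrain an unknown decomposition. A fixed list of connectedness requirements acts on all the sections at once, however many there are. It makes the decomposition compatible with the derivatives of its own sections. This is Proposition~\ref{prop:record}.

The remaining ingredients are classical. The set $V$ elaborates the standard example $|y|/x$ above. The tests that detect derivatives are Legendre transforms. The divergent series solving $Ly=0$ is of the type studied by Euler. The final contradiction is Sturm's separation argument, much as in Jacobi's theorem that a field of extremals cannot contain conjugate points.

\subsection{Structure of this paper}
Section~\ref{sec:reduction} proves Proposition~\ref{prop:reduction}. Section~\ref{sec:profiles} shows that suitable tests make the limits of sections continuous. Section~\ref{sec:derivatives} treats their derivatives and proves Proposition~\ref{prop:guides}. Section~\ref{sec:oscillation} proves Proposition~\ref{prop:obstruction}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:main}. Section~\ref{sec:frontier} proves Theorem~\ref{thm:frontier} and is independent of the rest.

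\section{From local connectedness to tests}\label{sec:reduction}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let the tests be $F_i:Q_{j_i}\to\R^l$, $1\le i\le m$; we pad with zeros to make $l$ the same for all of them. Put $d=\max j_i$ and define
\[
\Phi_i(s,p)=\bigl(s,\ sp,\ 0,\ i,\ F_i(p)\bigr)\in\R\times\R^{j_i+2}\times\R^{d-j_i}\times\R\times\R^l.
\]
Let $V_i=\Phi_i([0,1]\times Q_{j_i})$ and $V=\bigcup_iV_i$. This set is compact and semialgebraic.

Let $\cC$ be a decomposition as in the statement. The coordinate carrying the label $i$ is constant on each cell in $V$, so each $V_i$ is a union of cells. Hence the projections of $V_i$ are unions of cells of the induced decompositions. In particular this holds for $[0,1]\subset\R$ and for the cone $\{(s,sp):s\in[0,1],\ p\in Q_d\}$. Let $(0,s_0)$ be the cell of $\R$ adjacent to $0$ on the right. Pulling back the cells of the cone by $(s,p)\mapsto(s,sp)$, for $0<s<s_0$, gives a degeneration of depth $d$.

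Let $C$ be one of its cells of depth $j_i$. The set $\Phi_i(C)$ is the part of $V_i$ lying over a cell of the induced decomposition of $\R^{j_i+3}$, and it projects bijectively onto that cell. It is therefore a single cell of $\cC$. Also, $\Phi_i$ maps $C$ homeomorphically onto it.

Suppose that $C^0\cap F_i^{-1}(c)$ is the disjoint union of two nonempty compact sets. Choose disjoint open neighborhoods $U_1,U_2$ of these sets. By compactness there is $\eta>0$ such that
\[
(s,p)\in C,\quad s<\eta,\quad |F_i(p)-c|<\eta\qquad\Longrightarrow\qquad p\in U_1\cup U_2.
\]
Thus, in a neighborhood of the point $q=(0,0,0,i,c)$, the cell $\Phi_i(C)$ splits into the two disjoint relatively open parts $\{p\in U_1\}$ and $\{p\in U_2\}$. Both parts accumulate at $q$, and $q\notin\Phi_i(C)$. This contradicts local boundary connectedness, so the degeneration passes $F_i$.
\end{proof}

\section{Limits of sections}\label{sec:profiles}

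We say that a statement about degenerations \emph{can be enforced} if there is a finite set of tests such that the statement holds for every degeneration passing them. The tests must not depend on the degeneration. Finitely many statements that can be enforced can be enforced together. In each proof below we \emph{impose} some new tests, together with those required by the earlier results that the proof uses.

\subsection{Walls and profiles}
Fix a degeneration. Its projection to the $(s,x)$-plane has sections $0=\xi_0(s)<\dots<\xi_M(s)=1$. Let $\xi_m$ be the first of them whose limit $x_0$ as $s\to0$ is positive. Over the band $\xi_{m-1}(s)<x<\xi_m(s)$, the sections of depth $0$ are functions
\[
-1=\alpha_0(s,x)<\dots<\alpha_N(s,x)=1.
\]
From now on $0<x<x_0$. We decrease $x_0$ finitely many times without further mention.

Impose the test $x$ of depth $0$. The limit of the graph of $\alpha_k$ has dimension at most one. Its fiber over $x$ is therefore nonempty, finite and connected, so it is a single point $a_k(x)$. By compactness, $\alpha_k(s,x')\to a_k(x)$ as $(s,x')\to(0,x)$. We call the functions $a_k$ the \emph{walls}. We may assume that they are analytic, and that consecutive walls are either identical or strictly ordered.

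Fix consecutive walls $a=a_k<b=a_{k+1}$. Let $\beta$ be the band between $\alpha_k$ and $\alpha_{k+1}$, and put
\[
B=\{(x,y):0<x<x_0,\ a(x)<y<b(x)\}.
\]
The fiber of $\beta^0$ over $x$ is $[a(x),b(x)]$. All statements below are enforced simultaneously for all such pairs $a<b$.

\begin{defi}[Profiles]
A \emph{profile of depth $j$} is the limit $\Sigma=C^0$ of a cell $C$ of depth $j$ that is the graph of a map $\beta\to I^j$. The cell $C$ is regarded as part of the data. The \emph{extensions} of $\Sigma$ are the profiles of depth $j+1$ given by the sections over $C$.
\end{defi}

There are finitely many profiles of each depth, and the only profile of depth $0$ is $\beta^0$. A profile is compact, has dimension at most two, and projects onto $\beta^0$. We write $\Sigma_x$ for its fiber over $x$, and we may assume $\dim\Sigma_x\le1$. When passing from depth $j$ to depth $j+1$, we write $\lambda$ for the coordinate $z_{j+1}$.

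The following lemma is our means of forcing new sections.

\begin{lem}\label{lem:separate}
Let $F$ be a test of depth $j+1$. The following can be enforced. If $\Sigma$ is a profile of depth $j$, and a connected set $Z\subset\Sigma\times I$ meets two different connected components of a fiber of $F|_{\Sigma\times I}$, then $Z$ meets an extension of $\Sigma$.
\end{lem}

\begin{proof}
Impose $F$ and the projection $Q_{j+1}\to Q_j$. Write $\Sigma=C^0$, let $-1=g_0<\dots<g_M=1$ be the sections over $C$, and let $E_i$ be the limit of the band between $g_{i-1}$ and $g_i$. The closed sets $E_i$ have union $\Sigma\times I$.

Suppose that $(\sigma,\lambda)\in E_i\cap E_l$ with $i<l$. Then $(0,\sigma,\lambda)$ is a limit of points below the graph of $g_i$, and also of points above it. So the fiber over $\sigma$ of the extension given by $g_i$ contains a number $\ge\lambda$ and a number $\le\lambda$. This fiber is connected, so it contains $\lambda$.

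Consequently, if $Z$ meets no extension, the sets $E_i\cap Z$ are disjoint, and $Z$ lies in one $E_i$. But each fiber of $F|_{E_i}$ is connected, and hence lies in one component of a fiber of $F|_{\Sigma\times I}$. This contradicts the assumption on $Z$.
\end{proof}

\subsection{Continuity}

\begin{lem}\label{lem:arc}
For each $j$ one can enforce that, for every profile $\Sigma$ of depth $j$, the set $\Sigma_x$ is an arc along which $y$ increases weakly from $a(x)$ to $b(x)$. Given a continuous semialgebraic function $f$ on $Q_j$, one can also enforce that $f$ is monotone along these arcs.
\end{lem}

\begin{proof}
Impose the tests $x$, $(x,f)$ and $(x,\ell_k)$, where
\[
\ell_k=y+kz_1+\dots+k^jz_j,\qquad 0\le k\le3j.
\]
Then $\Sigma_x$ is a connected finite graph, and all level sets of $f$ and $\ell_k$ on it are connected. All but finitely many of these level sets are finite, so they contain at most one point.

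Suppose that three half-branches issue from a point of $\Sigma_x$. Any $j+1$ of the forms $\ell_k$ are linearly independent, so at most $j$ of them are constant on a given half-branch. Some $\ell_k$ is therefore strictly monotone on all three half-branches. It moves in the same direction on two of them, and so takes infinitely many values twice. This is impossible.

Hence $\Sigma_x$ is an arc or a circle. On a circle the nonconstant function $y=\ell_0$ would take infinitely many values twice, so $\Sigma_x$ is an arc. Finally, a continuous function on an arc with connected level sets is monotone.
\end{proof}

The next lemma says that a function on a profile cannot reach zero quickly at an interior point.

\begin{lem}\label{lem:fast}
Let $f$ be a continuous semialgebraic function on $Q_j$. The following can be enforced. If $\Sigma$ is a profile of depth $j$ and $a(x)<y_0<b(x)$, there is no sequence $P_k\in\Sigma_x$ with
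\[
f(P_k)\ne0,\qquad f(P_k)\to0,\qquad y(P_k)-y_0=O(|f(P_k)|).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:arc} we can enforce that both functions $\chi_\pm=\sqrt{|f|}\pm y$ are monotone along $\Sigma_x$. Suppose that such a sequence exists. We may assume that it converges to a point $P$, and that it lies on one side of $P$ along the arc. Then $f(P)=0$ and $y(P)=y_0$, and $\chi_\pm(P_k)>\chi_\pm(P)$ for large $k$.

At the terminal point of the arc we have $\chi_+\ge b(x)>\chi_+(P)$. So $\chi_+$ is not monotone if the $P_k$ precede $P$. At the initial point we have $\chi_-\ge-a(x)>\chi_-(P)$. So $\chi_-$ is not monotone if the $P_k$ follow $P$.
\end{proof}

\begin{prop}\label{prop:continuous}
For each $j$ one can enforce that every profile of depth $j$ is, over $B$, the graph of a continuous map $H:B\to I^j$.
\end{prop}

\begin{proof}
Since profiles are compact, it is enough to show that their fibers over points of $B$ are singletons. Apply Lemma~\ref{lem:separate} to the tests
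\[
(x,\lambda,\varphi_i),\qquad \varphi_i=\sqrt{1-\lambda^2}\,z_i-\lambda y,\qquad 1\le i\le j.
\]
Suppose that $P_1$ precedes $P_2$ on the arc $\Sigma_x$, that $y(P_1)=y(P_2)=y_0\in(a(x),b(x))$, and that $z_i(P_2)-z_i(P_1)$ is nonzero, with sign $\epsilon$. For small $\mu>0$, put $\lambda=\epsilon\sqrt{1-\mu^2}$ and choose $P_3\in\Sigma_x$ with $y(P_3)=y_0+3\mu$.

The function $\epsilon\varphi_i=\epsilon\mu z_i-|\lambda|y$ is larger at $P_2$ than at $P_1$. From $P_2$ to $P_3$ it changes by at most $2\mu-3|\lambda|\mu<0$. Thus the subarc $\Gamma$ from $P_1$ to $P_3$ meets two components of a level set of $\varphi_i(\cdot,\lambda)$ on $\Sigma_x$. By Lemma~\ref{lem:separate}, the set $\Gamma\times\{\lambda\}$ meets an extension of $\Sigma$.

Now let $\mu\to0$. There are finitely many extensions, so one of them contains a sequence of points over $x$ with $\sqrt{1-z_{j+1}^2}=\mu\to0$ and $|y-y_0|\le3\mu$. This is excluded by Lemma~\ref{lem:fast} at depth $j+1$, with $f=\sqrt{1-z_{j+1}^2}$.
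\end{proof}

From now on we enforce Proposition~\ref{prop:continuous} at every depth that we use. We identify a profile with the map $H=(H_1,\dots,H_j)$, and write its extensions as $(H,g)$.

\section{Derivatives of profiles}\label{sec:derivatives}

\subsection{Strips and expressions}
Given finitely many definable subsets of $B$ and definable functions on $B$, there are definable analytic curves
\[
a=c_0<c_1<\dots<c_m=b
\]
such that each \emph{strip} $\{c_i(x)<y<c_{i+1}(x)\}$ is compatible with the sets, and the functions are analytic and of constant sign on it. We call $c_1,\dots,c_{m-1}$ the \emph{interior curves}. We always assume that the profiles are analytic on the strips, and we refine the strips finitely many times as needed.

An \emph{expression of depth $j$} is an analytic semialgebraic function $\Psi$ on an open subset of a space of finite-order jets of maps $\R^2\to\R^j$. The source coordinates $x,y$ are among its variables. If the jets of a profile $H$ along a strip lie in the domain of $\Psi$, we obtain a function $\Psi[H]$ on that strip.

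\subsection{Recording an expression in a section}

\begin{lem}\label{lem:turn}
For each $j$ the following can be enforced. Let $H$ be a profile of depth $j$, let $f=H_i+\kappa y^2$ with $\kappa\in\{0,1\}$, and let $|\lambda|<1$. If the restriction of
\[
\varphi=\sqrt{1-\lambda^2}\,f-\lambda y
\]
to the vertical line through $p\in B$ has a strict local extremum at $p$, then $g(p)=\lambda$ for some extension $(H,g)$. The same holds with the roles of $x$ and $y$ exchanged.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:separate} to the tests $\bigl(x,\lambda,\sqrt{1-\lambda^2}(z_i+\kappa y^2)-\lambda y\bigr)$. By o-minimality, $\varphi$ is strictly monotone on each side of $p$ along the line, near $p$. So every short vertical segment around $p$, lifted to the profile and multiplied by $\{\lambda\}$, contains two isolated points of one fiber of the test. It therefore meets an extension. Shrinking the segment gives the claim, because extensions are closed and finite in number. The argument for horizontal lines is the same.
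\end{proof}

\begin{lem}\label{lem:function}
Let $U\subset Q_j$ be relatively open and semialgebraic, and let $\psi:U\to(-1,1)$ be continuous and semialgebraic. The following can be enforced. If $H$ is a profile of depth $j$, $p\in B$ and $(p,H(p))\in U$, then $g(p)=\psi(p,H(p))$ for some extension $(H,g)$.
\end{lem}

\begin{proof}
Let $\rho$ be the distance to $Q_j\setminus U$, or $\rho=1$ if $U=Q_j$. The function $\rho\cdot|\lambda-\psi|$, extended by zero outside $U\times I$, is continuous on $Q_{j+1}$. Apply Lemma~\ref{lem:separate} to the test $(x,y,\rho\cdot|\lambda-\psi|)$. Over the point $(p,H(p))$, every short $\lambda$-interval around the value of $\psi$ contains a fiber with exactly two points. We conclude as in Lemma~\ref{lem:turn}.
\end{proof}

\begin{prop}\label{prop:record}
For every expression $\Psi$ of depth $j$ there is an integer $d$ such that the following can be enforced. After refining the strips, let $H$ be a profile of depth $j$ and let $S$ be a strip on which $\Psi[H]$ is defined. Then $H$ has an iterated extension of depth at most $d$ whose last coordinate equals $\nu(\Psi[H])$ on $S$.
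\end{prop}

\begin{proof}
We use two operations. In both, the lemmas above first supply an extension that depends on the point $p$. There are finitely many extensions, so after refining we may use a single one on each strip.

The first operation adjoins a prescribed function $\psi$ of the existing coordinates, by Lemma~\ref{lem:function}.

The second adjoins a derivative of an existing coordinate $w$. After refining, on each strip one of the functions $f=w+\kappa y^2$, $\kappa\in\{0,1\}$, has $f_{yy}\ne0$ throughout. If $\lambda=\nu(f_y(p))$, then $\sqrt{1-\lambda^2}\,f-\lambda y$ has a nondegenerate critical point at $p$ along the vertical line. Lemma~\ref{lem:turn} thus adjoins the coordinate $\nu(w_y+2\kappa y)$. In the same way we can adjoin $\nu(w_x+2\kappa x)$ for a suitable $\kappa$.

Suppose that $w=H_i$, or that $w=\nu(\partial^\gamma H_i)$ has already been adjoined. Then $\nu$ of the next derivative of $H_i$ is a continuous semialgebraic function of $x$, $y$, $w$ and the coordinate just obtained. There are two possibilities for this function, one for each $\kappa$, and the first operation adjoins it. By repeating this we adjoin $\nu(\partial^\gamma H_i)$ for all derivatives that occur in $\Psi$. One more use of the first operation adjoins $\nu(\Psi[H])$.

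The number of steps, and the finite list of functions $\psi$ that may be needed, depend only on $\Psi$.
\end{proof}

\subsection{Constancy of signs}

\begin{lem}\label{lem:nozero}
For every expression $\Psi$ the following can be enforced. Let $e=\Psi[H]$ be defined and nowhere zero on a strip $S$, and let $c$ be an interior curve bounding $S$. Then, for all small $x$, the value $e(x,y)$ does not tend to zero as $y\to c(x)$ within $S$.
\end{lem}

\begin{proof}
Otherwise, by o-minimality, it tends to zero for all small $x$. By (F2), for each such $x$ we have $e\sim A|y-c(x)|^m$ with $A\ne0$ and $m>0$. Hence
\[
\theta:=\frac{e}{e_y}\sim\frac{y-c(x)}{m}.
\]
The function $\theta$ is the value at $H$ of an expression that depends only on $\Psi$. After refining, it is defined on the strip in $S$ adjacent to $c$. By Proposition~\ref{prop:record}, on this strip $\nu(\theta)$ is the last coordinate of a profile of bounded depth. That coordinate tends to zero linearly at the interior point $c(x)$. This is excluded by Lemma~\ref{lem:fast}, applied to the last coordinate at each of the finitely many possible depths.
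\end{proof}

\begin{prop}\label{prop:rigid}
For every $j$ and every expression $\Psi$ of depth $j$, the following can be enforced for all profiles $H$ of depth $j$.
\begin{enumerate}
\item If $\Psi[H]$ is defined on all strips and extends continuously to $B$, then it has constant sign on $B$.
\item The map $H$ is $C^1$ on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Refine so that $\Psi[H]$ has constant sign on each strip. If it is nonzero on some strip, then by Lemma~\ref{lem:nozero} it is nonzero on the interior curves bounding that strip. By continuity it has the same sign on the adjacent strips. The claim follows by moving from strip to strip.

(2) Let $w=H_i$, and let $c$ be an interior curve. Lemma~\ref{lem:nozero}, applied to $1/w_y$ on the strips where $w_y\ne0$, shows that both one-sided limits of $w_y$ at $(x,c(x))$ are finite.

Suppose that these limits differ. For every $\lambda$ such that $\nu^{-1}(\lambda)$ lies strictly between them, the function $\sqrt{1-\lambda^2}\,w-\lambda y$ has a strict local extremum at $c(x)$ along the vertical line. By Lemma~\ref{lem:turn}, the finitely many extensions of $H$ then take infinitely many values at the point $(x,c(x))$. This is impossible, so the limits agree.

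By (F3), on each side of $c$ the function $w$ has a convergent expansion in powers of $|y-c(x)|^{1/q}$, with coefficients analytic in $x$. Since $w_y$ has a finite limit, no exponent in $(0,1)$ occurs. Thus $w$ is $C^1$ up to the curve from each side. Its values and its $y$-derivatives from the two sides agree along the curve, so $w$ is $C^1$ across it.
\end{proof}

\subsection{The boundary condition}
In this subsection $t=1/x$, and a prime denotes $d/dt$.

\begin{lem}\label{lem:pin}
One can enforce that some profile $h$ of depth $1$ satisfies $h(t,y)\to a'(t)$ as $y\downarrow a(t)$, for all large $t$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:separate} to $\Sigma=\beta^0$ and the test
\[
F(x,y,\lambda)=\Bigl(\frac{x}{1+(2-\lambda)x},\ y-\frac{\lambda^2}{2}\Bigr).
\]
For $x>0$ its first component is $1/(t+2-\lambda)$. Let $t_1$ be so large that $|a'(t_1)|<1$ and $a''(t_1)<1$, and put $q=(t_1,a(t_1),a'(t_1))$. For small $\eta\ge0$, one fiber of $F$ is the part in $Q_1$ of the curve
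\[
\gamma_\eta:\qquad \lambda=a'(t_1)+(t-t_1),\qquad y=a(t_1)-\eta+a'(t_1)(t-t_1)+\tfrac12(t-t_1)^2.
\]

Let $Z$ be the intersection of $B\times I$ with a small box around $q$ in the coordinates $(t,\,y-a(t),\,\lambda)$. It is connected. Since $a''(t_1)<1$, the points $\gamma_0(t_1\pm\tau)$ lie in $Z$ for small $\tau>0$. So do the points $\gamma_\eta(t_1\pm\tau)$, if $\eta>0$ is small enough. However, $\gamma_\eta(t_1)$ lies below the wall $a$, and so outside $\beta^0\times I$. Hence $Z$ meets two components of a fiber of $F|_{\beta^0\times I}$, and therefore meets a profile of depth $1$.

Shrinking the box, we see that $q$ is in the closure of the graph over $B$ of such a profile. By o-minimality, one profile $h$ serves for all large $t_1$. By (F3), $h$ extends continuously to the wall for large $t$, and its boundary value must be $a'(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:guides}]
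Take the walls $a_k$, regarded as functions of $t=1/x$. For consecutive walls $a<b$, take $h$ from Lemma~\ref{lem:pin}. We show by induction on $|\gamma|\le r$ that one can enforce that $\partial^\gamma h$ exists and is $C^1$ on $B$. For $\gamma=0$ this is Proposition~\ref{prop:rigid}(2).

Let $|\gamma|\ge1$. By the induction hypothesis, $f=\partial^\gamma h$ exists and is continuous on $B$. By Proposition~\ref{prop:record}, there is an iterated extension $H$ of $h$, of bounded depth, whose last coordinate $g$ equals $\nu(f)$ on some strip. The function $g-\nu(f)$ is the value at $H$ of one of finitely many fixed expressions. It is continuous on $B$ and vanishes on a strip. By Proposition~\ref{prop:rigid}(1) it vanishes identically. By Proposition~\ref{prop:rigid}(2) the function $g$ is $C^1$, and hence so is $f=\nu^{-1}(g)$.

Thus $h$ is $C^r$. After the substitution $t=1/x$, each member of $\cG$ is an expression of depth $1$ whose value at $h$ is continuous on $B$. Proposition~\ref{prop:rigid}(1) enforces that this value has constant sign. So $h$ is a $\cG$-guide.
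\end{proof}

\section{The oscillation obstruction}\label{sec:oscillation}

In this section we prove Proposition~\ref{prop:obstruction}. For a $C^2$ function $u(t,y)$, put
\[
D_u=\partial_t+u\,\partial_y,\qquad \delta_u=D_uu+y-\frac1t.
\]
Along a solution $y(t)$ of $y'=u(t,y)$ we have $\delta_u=Ly$ and $D_u\delta_u=(Ly)'$.

Given an unknown function $h$, consider
\[
u_1=h,\qquad u_2=-h_{ty}/h_{yy}.
\]
Let $\cG$ consist of $h_{yy}$ and the four polynomials obtained from
\[
\delta_u\pm20\,D_u\delta_u,\qquad u\in\{u_1,u_2\},
\]
by clearing denominators. We multiply by an even power of $t$ and, in the case of $u_2$, also by an even power of $h_{yy}$. Only derivatives of $h$ of order at most four occur.

Suppose that $h$ is a $\cG$-guide on the band $B$ between $a$ and $b$, and that $La<0<Lb$. We increase $t_0$ whenever necessary.

\medskip\noindent\textbf{Step 1: a line field tangent to the lower wall.}
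Put $w=y-a(t)$ and choose $q$ for $h$ as in (F3). Let $\cO$ be the ring of functions that are analytic in $(t,w^{1/q})$ near the half-line $\{t>t_0,\ w=0\}$. Write $\tilde\partial_t=\partial_t+a'\partial_y$ for the $t$-derivative at fixed $w$. Both $\tilde\partial_t$ and $w\partial_w$ preserve $\cO$. We claim that one of $u_1,u_2$, which we call $u$, is defined and $C^2$ on $B$ and satisfies
\begin{equation}\label{eq:tangent}
u=a'+w\psi,\qquad\psi\in\cO.
\end{equation}

We have $h\in\cO$, and $h=a'$ on the wall. If $h-a'\in w\cO$, take $u=u_1$. Otherwise $h-a'$ is $w^\kappa$ times a unit of $\cO$, where $0<\kappa<1$. Here we have increased $t_0$ past the finitely many zeros of the leading coefficient. Then $h_{yy}$ is $w^{\kappa-2}$ times a unit, and
\[
h_{ty}=\tilde\partial_th_y-a'h_{yy},\qquad \tilde\partial_th_y\in w^{\kappa-1}\cO.
\]
So $u_2$ satisfies \eqref{eq:tangent}. Moreover $h_{yy}$ has constant sign and is nonzero near the wall, so $u_2$ is $C^2$ on all of $B$. This proves the claim.

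\medskip\noindent\textbf{Step 2: inequalities on the whole band.}
Write $\delta=\delta_u$ and $\varepsilon=1/20$. By \eqref{eq:tangent},
\[
D_u=\tilde\partial_t+\psi\,w\partial_w.
\]
This operator preserves $\cO$ and restricts to $d/dt$ on the wall. Hence $\delta$ and $D_u\delta$ belong to $\cO$, with boundary values $La$ and $(La)'$. Since $La<0$ and $(La)'/La\to0$, both functions $\delta\pm20D_u\delta$ are negative near the wall for large $t$. They have constant sign, so
\begin{equation}\label{eq:slow}
\delta<0,\qquad |D_u\delta|<\varepsilon|\delta|\qquad\text{throughout }B.
\end{equation}
Also, near the wall a solution of $y'=u$ satisfies $(\log w)'=\psi$, which is locally bounded. So no solution in $B$ can reach the wall in finite time, in either direction.

\medskip\noindent\textbf{Step 3: two solutions that cross.}
Put $c=b-t^{-m}$, with $m$ so large that $a<c<b$ and $Lc>0$ for large $t$. The definable function $u(t,c(t))-c'(t)$ does not vanish identically for large $t$. Otherwise $c$ would solve $y'=u$, and \eqref{eq:slow} would give $Lc<0$. So this function has a constant nonzero sign.

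Suppose first that it is negative. A solution of $y'=u$ starting on the graph of $c$ then enters the region $a<y<c$ and cannot return to $c$. By Step 2 it stays in this region for all later times. Fix a large $T$. Let $y_1$ and $y_2$ be the solutions starting on the graph of $c$ at times $T$ and $T+\pi$, and put $d_i=c-y_i$. Then
\[
d_i''+d_i=g_i,\qquad g_i(t):=Lc(t)-\delta(t,y_i(t))>0.
\]
By (F2) and \eqref{eq:slow} we have $|g_i'|\le\varepsilon g_i$.

The function $\gamma(t)=Lc(t)-\delta(t,c(t))$ is positive and definable, so $|\gamma'|\le\varepsilon\gamma$ for large $t$. Moreover $g_1(T)=\gamma(T)$ and $g_2(T+\pi)=\gamma(T+\pi)$. Put $A=\gamma(T)$ and $\theta=e^{2\pi\varepsilon}$. It follows that
\[
A/\theta\le g_i\le A\theta
\]
on $[T,T+2\pi]$ for $i=1$, and on $[T+\pi,T+2\pi]$ for $i=2$. Integration by parts gives
\[
d_i(\tau)+d_i(\tau+\pi)=\int_0^\pi g_i(\tau+\sigma)\sin\sigma\,d\sigma.
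\]
Since $d_1(T)=0$ and $d_2(T+\pi)=0$, we obtain
\[
d_1(T+\pi)\ge\frac{2A}{\theta},\qquad
d_1(T+2\pi)\le2A\Bigl(\theta-\frac1\theta\Bigr),\qquad
d_2(T+2\pi)\ge\frac{2A}{\theta}.
\]
Now $\theta^2=e^{\pi/5}<2$, so $\theta-1/\theta<1/\theta$. Thus $d_1>d_2$ at time $T+\pi$, while $d_1<d_2$ at time $T+2\pi$. The two distinct solutions therefore meet at a point of $B$. This contradicts uniqueness for the equation $y'=u$.

If $u(t,c(t))-c'(t)$ is positive, start the two solutions at times $T$ and $T-\pi$, and follow them backwards to time $T-2\pi$. The equation $d''+d=g$ and all the estimates are invariant under reversal of time, so we reach the same contradiction. This proves Proposition~\ref{prop:obstruction}. \qed

\section{Proof of the main results}\label{sec:main}

\begin{lem}\label{lem:divergent}
The equation $Ly=0$ has no definable solution on an interval $(t_0,\infty)$.
\end{lem}

\begin{proof}
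The operator $y\mapsto y''+y$ preserves the leading term of a formal Puiseux series in $1/t$, so it is injective on such series. The only formal solution of $Ly=0$ is therefore
\[
\sum_{k\ge0}(-1)^k(2k)!\,t^{-2k-1}.
\]
This series diverges, whereas by (F2) the series of a definable germ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cG$ from Proposition~\ref{prop:obstruction}, the corresponding tests from Proposition~\ref{prop:guides}, and the corresponding set $V$ from Proposition~\ref{prop:reduction}. Suppose that some definable decomposition compatible with $V$ has only locally boundary connected cells in $V$. Then some degeneration passes the tests, and we obtain functions $-1=a_0\le\dots\le a_N=1$ as in Proposition~\ref{prop:guides}.

By Lemma~\ref{lem:divergent}, each $La_k$ has a constant nonzero sign for large $t$. Since $La_0<0<La_N$, there is an index $k$ with $La_k<0<La_{k+1}$. These two functions $a_k,a_{k+1}$ are distinct, so there is a $\cG$-guide between them. This contradicts Proposition~\ref{prop:obstruction}.
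\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Replacing $V$ by $V\times\{0\}$ shows that Theorem~\ref{thm:main} holds in all larger dimensions. Regular cells are locally boundary connected, which gives (1). Monotone cells are regular by the main theorem of \cite{BGV2}, which gives (2).

For (3), place a copy of $V$ in each of the given coordinate systems, and translate the copies so that they are disjoint. Cells are connected, so a decomposition compatible with the union is compatible with each copy. Translations preserve cellular decompositions, so Theorem~\ref{thm:main} applies to the copy belonging to the coordinate system in use.
\end{proof}

\begin{rem}
We have not tried to make $n$ small, and we do not determine the least dimension in which Question~\ref{que:main} fails. The proof also uses Lemma~\ref{lem:divergent} in an essential way. It says nothing about decompositions definable in an o-minimal structure that contains a solution of $Ly=0$ near infinity.
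\end{rem}

\section{The frontier condition}\label{sec:frontier}

In this section we work in a sharply o-minimal structure with sharp cellular decomposition. In the semialgebraic case, the existence part of Theorem~\ref{thm:frontier} is due to Baker \cite{Baker}.

Call a finite collection of sets \emph{controlled} if its size and the degrees of its members are $\poly_\cF(D,k)$, and their formats are $O_\cF(1)$. A controlled collection admits a controlled compatible decomposition. It also remains controlled if we add all sets obtained by applying a fixed first-order formula to a bounded number of its members \cite[Section 1.6]{BNZ}. Below, these operations are nested to a depth that depends only on $n\le\cF$.

We will also \emph{refine the base} of a decomposition of $\R^m\times\R^n$. This means choosing a finer decomposition of $\R^m$ and intersecting the cells with the cylinders over its cells. It does not change the decompositions of the fibers.

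\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
We prove a version with parameters: a controlled collection in $\R^m\times\R^n$ admits a controlled compatible decomposition whose fiber over every $p\in\R^m$ satisfies the frontier condition. The theorem is the case $m=0$. We use induction on $n$, the case $n=0$ being sharp cellular decomposition. Write the coordinates as $(p,x,z)\in\R^m\times\R\times\R^{n-1}$.

First apply the induction hypothesis with parameters $(p,x)$, obtaining a decomposition $\cC$. For $C,C'\in\cC$ put
\[
N_C=\bigl\{(p,x):(\overline{C_p})_x\ne\overline{C_{p,x}}\bigr\},\qquad
M_{C,C'}=\bigl\{(p,x):C'_{p,x}\subset\overline{C_{p,x}}\bigr\}.
\]
Each fiber $(N_C)_p$ is finite by \cite[Chapter 4, (1.7)]{vdD}. Refine the base $\R^{m+1}$ so that it is compatible with all these sets, and call the resulting decomposition $\cC'$.

Let $C\in\cC'$ lie over a band $\beta\subset\R^{m+1}$. Then $\beta$ misses all the sets $N$, and is contained in or disjoint from each of the sets $M$. Hence the part of $\overline{C_p}$ over the open interval $\beta_p$ is a union of fibers of cells of $\cC'$. The rest of $\overline{C_p}$ lies over the endpoints of $\beta_p$.

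Next, let $\sigma$ be a section of the decomposition of $\R^{m+1}$. Identify the cylinder over its graph with a subset of $\R^m\times\R^{n-1}$. Apply the induction hypothesis, with parameters $p$, to the cells of $\cC'$ in this cylinder together with the sets
\[
\{(p,z):(\sigma(p),z)\in\overline{C_p}\},\qquad C\in\cC'.
\]
This gives a controlled decomposition $\cC_\sigma$.

Choose a controlled decomposition of $\R^m$ refining those induced by $\cC'$ and by all the $\cC_\sigma$. Over each of its cells, use the restrictions of the cells of $\cC'$ above the bands, and the restrictions of the cells of $\cC_\sigma$ above each section $\sigma$. The result is a controlled cellular decomposition refining $\cC'$.

Fix $p$. The closure of a cell lying over a point $\sigma(p)$ is a union of cells by induction. The closure of a cell lying over an interval is a union of cells over that interval by the choice of $\cC'$, and over its endpoints by the choice of the $\cC_\sigma$. So the fiber over $p$ satisfies the frontier condition.
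\end{proof}

\end{document}
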